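\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\newcommand{\tw}{\operatorname{tw}}
\newcommand{\wcol}{\operatorname{wcol}}
\newcommand{\scol}{\operatorname{scol}}
\newcommand{\sm}{\setminus}
\newcommand{\step}[2]{\par\medskip\noindent(#1) \emph{#2}\par\medskip
  \noindent\emph{Proof of~(#1).}\ }

\title{On the stack number and the colouring numbers\\ of sparse string graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graphs that exclude a fixed minor have bounded stack number, polynomial weak
colouring numbers and centered colourings with polynomially many colours.
Several other theorems on excluded minors remain true for graphs that exclude
an \emph{induced} minor and a complete bipartite subgraph. We show that these
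three do not.

We construct $5$-degenerate intersection graphs of line segments in the plane
with arbitrarily large stack number. We also construct $2$-degenerate
intersection graphs of segments whose weak $r$-colouring number and
$2r$-centered chromatic number are at least $2^{r+1}-1$. The growth remains
exponential under any fixed lower bound on the girth. All these graphs exclude
the $(15\times 15)$-grid as an induced minor, and their strong colouring
numbers are linear.
\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs in this paper are finite and simple. A graph $H$ is an \emph{induced
minor} of $G$ if it can be obtained from $G$ by deleting vertices and
contracting edges. A class of graphs is \emph{weakly sparse} if, for some $t$,
none of its members has $K_{t,t}$ as a subgraph. A \emph{string graph} is an
intersection graph of curves in the plane, and it is a \emph{segment graph} if
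the curves can be taken to be line segments. Every planar graph is a segment
graph~\cite{CG}, and no string graph has the $1$-subdivision of $K_5$ as an
induced minor.

Weakly sparse classes that exclude an induced minor therefore generalize both
proper minor-closed classes and weakly sparse classes of string graphs. Much of
the theory of excluded minors extends to them. They have bounded
degeneracy~\cite{KO}. Their $n$-vertex graphs have balanced separators of size
$O(\sqrt n)$, by the theorem of Davies, Rz\k{a}\.{z}ewski, Spalding-Jamieson and
Walczak~\cite{DRSW}, which repairs earlier proofs of Lee and of Korhonen and
Lokshtanov. Hence they have polynomial expansion~\cite{DN}. Weakly sparse
classes of segment graphs also have bounded twin-width~\cite{tww8}. We are
interested in where this analogy ends.

\paragraph{Background.}
A \emph{stack layout}, or book embedding, of a graph consists of a linear order
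of its vertices and a partition of its edges into sets, none of which contains
two edges $ab$ and $a'b'$ with $a<a'<b<b'$. The \emph{stack number} is the
least possible number of sets. Planar graphs have stack number at
most~4~\cite{Yan}, and every proper minor-closed class has bounded stack
number~\cite{Bla}.

The weak colouring numbers $\wcol_r$, the strong colouring numbers $\scol_r$
and the centered chromatic numbers $\chi_p$ are the standard quantitative
measures of sparsity (see Section~\ref{sec:notation} for definitions). On every
proper minor-closed class, $\scol_r$ is at most linear in $r$ and $\wcol_r$ is
at most polynomial in $r$~\cite{HOQRS}, and $\chi_p$ is at most polynomial in
$p$~\cite{PS}. This leads to two questions.

\begin{question}\label{q:stack}
Does every weakly sparse class that excludes an induced minor have bounded
stack number? Is this true at least for string graphs?
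\end{question}

\begin{question}\label{q:col}
Are $\wcol_r$ and $\chi_p$ polynomially bounded on every weakly sparse class
that excludes an induced minor? Is this true at least for string graphs?
\end{question}

Small separators alone are known not to suffice. The stack number is unbounded
on products of a star and a triangulated grid~\cite{DEHMW}, on strong products
of three paths~\cite{EHMNSW}, and on triangulated products of a tree and a
path~\cite{Leung}. There are classes of polynomial expansion on which
$\wcol_r$~\cite{GKRSS} and $\chi_p$~\cite{DJPPP} are superpolynomial, and
$\wcol_r$ is exponential on touching graphs of comparable boxes in
$\mathbb R^3$~\cite{DPUY}. As far as we know, none of these examples has been
shown to exclude an induced minor.

\paragraph{Our contributions.}
We answer both questions in the negative, even for segment graphs and even when
the excluded induced minor is planar. All our examples are \emph{$d$-sweep
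graphs}, which we define in Section~\ref{sec:sweep}. They have the following
properties.

\begin{theorem}\label{th:class}
Let $d\geq 1$ and let $G$ be a $d$-sweep graph.
\begin{enumerate}[label=(\roman*)]
\item $G$ is a $d$-degenerate segment graph.
\item Every induced minor of $G$ of maximum degree $\Delta$ has tree-width at
most $3\Delta+2$. In particular, the $(15\times15)$-grid is not an induced
minor of $G$.
\item For every $r\geq 1$, $\scol_r(G)\leq 2dr+1$ and $\wcol_r(G)\leq (4d)^r$.
\end{enumerate}
\end{theorem}

A $d$-degenerate graph has no $K_{d+1,d+1}$ subgraph, so these classes are
weakly sparse. Our main result answers Question~\ref{q:stack}.

\begin{theorem}\label{th:stack}
For every $s\geq 1$, some $5$-sweep graph has stack number greater than $s$.
\end{theorem}

The next result answers Question~\ref{q:col}. By Theorem~\ref{th:class}(iii),
its bound on $\wcol_r$ is optimal for sweep graphs up to the base of the
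exponential.

\begin{theorem}\label{th:col}
Let $r,g\geq 1$.
\begin{enumerate}[label=(\roman*)]
\item There is a $2$-sweep graph $G$ such that $\wcol_r(G)$ and $\chi_{2r}(G)$
are both at least $2^{r+1}-1$.
\item There is a $2$-sweep graph $G$ of girth greater than $g$ such that
$\wcol_{(2g+2)r}(G)$ and $\chi_{(4g+4)r}(G)$ are both at least $2^{r+1}-1$.
\end{enumerate}
\end{theorem}

\paragraph{Methods and their origin.}
The examples of~\cite{DEHMW,Leung} consist of many triangulated sheets glued
together. To place such sheets in a string graph, we let every string run
through all later rows of the sheets that contain it. This adds edges, and if
the rows had equal length it would create large complete bipartite subgraphs.
We double the length at each row instead. Old strings then become sparse among
the new ones, and the degeneracy stays bounded.

Drawing the branches of a process in disjoint parts of the plane is an idea from
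the constructions of string graphs of large chromatic number~\cite{Paw,KW}.
The lower bound on the stack number combines Ramsey's theorem with a Hex lemma.
This method is due to Dujmovi\'c, Eppstein, Hickingbotham, Morin and
Wood~\cite{DEHMW}, and Leung~\cite{Leung} applied it at all levels of a tree.
Replicating subtrees to control a vertex order or a colouring is the technique
of~\cite{GKRSS,DJPPP,DPUY}. We prove the versions that we need.

\paragraph{Structure of the paper.}
Section~\ref{sec:notation} collects definitions. Sections~\ref{sec:sweep},
\ref{sec:stack} and~\ref{sec:col} prove Theorems~\ref{th:class},
\ref{th:stack} and~\ref{th:col}, in this order. Section~\ref{sec:open} lists
extensions of theorems on minors that our examples do not rule out.

\section{Notation}\label{sec:notation}

We write $[m]=\{1,\dots,m\}$. For a set $X$ of vertices, $N[X]$ consists of $X$
and all neighbours of its members. A graph is \emph{$d$-degenerate} if its
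vertices can be ordered so that each has at most $d$ earlier neighbours. In a
rooted tree, every vertex is an ancestor and a descendant of itself, and we add
the word \emph{proper} to exclude this case. Two vertices are \emph{comparable}
if one is an ancestor of the other.

Let $<$ be a linear order of $V(G)$. For sets $A$ and $B$ we write $A<B$ if
$a<b$ for all $a\in A$ and $b\in B$. Two edges \emph{cross} if they can be
written as $ab$ and $a'b'$ with $a<a'<b<b'$. If $G$ has stack number at most
$s$, then it has an order with no $s+1$ pairwise crossing edges.

A vertex $u$ is \emph{weakly $r$-reachable} from $v$ if there is a path of
length at most $r$ from $v$ to $u$ whose smallest vertex is $u$. It is
\emph{strongly $r$-reachable} from $v$ if there is such a path whose internal
vertices are all greater than $v$. The number $\wcol_r(G)$ is the least $c$
such that, for some order, at most $c$ vertices are weakly $r$-reachable from
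each vertex. Strong reachability defines $\scol_r(G)$ in the same way.

A vertex colouring is \emph{$p$-centered} if every non-empty connected subgraph
either receives more than $p$ colours or has a colour that appears exactly once
in it. The least number of colours in such a colouring is $\chi_p(G)$.

If $H$ is an induced minor of $G$, then $G$ has disjoint connected \emph{branch
sets}, one for each vertex of $H$, such that two of them are joined by an edge
exactly when the corresponding vertices are adjacent in $H$. A \emph{bramble}
is a family of non-empty connected vertex sets, any two of which have a
connected union. Apart from Ramsey's theorem, we use one external result.

\begin{theorem}[Seymour and Thomas~\cite{ST}]\label{th:bramble}
A graph of tree-width at least $k$ has a bramble such that no set of at most
$k$ vertices meets all its members.
\end{theorem}

\section{Sparse segment graphs excluding a grid}\label{sec:sweep}

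Let $T$ be a rooted tree. Give each vertex $v$ a \emph{position}
$\pi(v)\in\mathbb R$, so that distinct comparable vertices have distinct
positions, and give it a number $k(v)\in\{0,\dots,d\}$. We say that $u$ is
\emph{to the left} of $v$ if $\pi(u)<\pi(v)$. Among the ancestors of $v$ that
are to its left, join $v$ to the $k(v)$ with the largest positions, or to all
of them if there are fewer than $k(v)$. The resulting graph on $V(T)$ is a
\emph{$d$-sweep graph}. The edges of $T$ need not be edges of this graph, and
the words ancestor and descendant always refer to $T$.

Adjacent vertices are comparable, and the definition gives the following.

\begin{itemize}
\item[$(\ast)$] If $uv$ is an edge and $u$ is an ancestor of $v$, then
$\pi(u)<\pi(v)$, and $v$ is adjacent to every proper ancestor $x$ of $v$ with
$\pi(u)\leq\pi(x)\leq\pi(v)$.
\end{itemize}

The next three lemmas prove Theorem~\ref{th:class}.

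\begin{lemma}\label{l:segments}
Every $d$-sweep graph is a $d$-degenerate segment graph.
\end{lemma}

\begin{proof}
Ordering the vertices by depth shows that the graph is $d$-degenerate.

A \emph{strip} is a set $\mathbb R\times[y,y']$ with $y<y'$. Starting from the
root, we give each vertex $v$ two strips $S'_v\subseteq S_v$ and a segment that
joins the bottom of $S_v$ to its top. We maintain that, inside $S'_v$, the
segments of the ancestors of $v$ run from bottom to top, are disjoint, and
appear in the order of their positions. For the root, take any strip
$S_v=S'_v$ and a vertical segment across it.

Suppose that $v$ has been treated. Give its children $c$ pairwise disjoint
strips $S_c\subseteq S'_v$. The segments of the ancestors of $v$ cut $S_c$ into
gaps, ordered from left to right, and $\pi(c)$ singles out one gap. The
ancestors adjacent to $c$ are the $\ell$ that come immediately to the left of
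this gap, for some $\ell\geq0$. Draw the segment of $c$ with its upper end
inside this gap and its lower end inside the gap $\ell$ places further left.
It crosses the $\ell$ required segments. It misses the segment of every other
ancestor of $v$, since both its ends lie strictly on the same side of the line
through that segment. Let $S'_c$ be a thin strip at the top of $S_c$, above all
the crossings.

Incomparable vertices have disjoint strips, so their segments are disjoint.
\end{proof}

\begin{lemma}\label{l:grid}
If $H$ is an induced minor of a $d$-sweep graph $G$ and has maximum degree
$\Delta$, then $\tw(H)\leq 3\Delta+2$.
\end{lemma}

\begin{proof}
Suppose that $\tw(H)\geq3\Delta+3$, and take a bramble of $H$ given by
Theorem~\ref{th:bramble} with $k=3\Delta+3$. Let $W$ be the union of the branch
sets. If $X\subseteq W$ and $|X|\leq3$, then $N[X]$ meets at most $3\Delta+3$
branch sets. So some member of the bramble has all its branch sets disjoint
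from $N[X]$. The branch sets of all such members lie in one component
$\beta(X)$ of $G[W\sm N[X]]$. Note that $\beta(X)\subseteq\beta(Y)$ when
$Y\subseteq X$.

For $z\in W$, remove from $\mathbb R$ the positions of the proper ancestors of
$z$ that lie in $W$, and let $I(z)$ be the remaining open interval that
contains $\pi(z)$. Let $X(z)$ be the set of those ancestors, at most two, whose
positions are ends of $I(z)$. Let $D(z)$ be the set of descendants of $z$ in
$W$ whose position is in $I(z)$.

\step{1}{If $\beta(X(z))$ meets $D(z)$, then it is contained in $D(z)$.}
Let $uv$ be an edge of $\beta(X(z))$ with an end in $D(z)$, where $u$ is an
ancestor of $v$. Then $v$ is a descendant of $z$. Since $v$ has no neighbour in
$X(z)$, property $(\ast)$ shows that no end of $I(z)$ lies in
$[\pi(u),\pi(v)]$. Hence both positions are in $I(z)$, and $v\in D(z)$. The
vertices $u$ and $z$ are ancestors of $v$, so they are comparable. By the
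definition of $I(z)$, $u$ is not a proper ancestor of $z$. Thus $u\in D(z)$.
This proves~(1).

\medskip
Call $z\in W$ \emph{good} if $\beta(X(z))\subseteq D(z)$. Take a vertex of
$\beta(\emptyset)$ and let $z$ be its ancestor in $W$ closest to the root. Then
$X(z)=\emptyset$, and $z$ is good by~(1). So we may choose a good vertex $z$ of
maximum depth.

Pick $c\in\beta(X(z)\cup\{z\})$. Then $c\in D(z)\sm\{z\}$, so $\pi(c)$ lies in
one of the two intervals that form $I(z)\sm\{\pi(z)\}$, say $I'$. Among the
ancestors of $c$ in $W$ with position in $I'$, let $z'$ be the one closest to
the root. Then $z'$ is a proper descendant of $z$, $I(z')=I'$, and
$X(z')\subseteq X(z)\cup\{z\}$. Therefore $c\in\beta(X(z'))\cap D(z')$. By~(1),
$z'$ is good, contrary to the choice of $z$.
\end{proof}

The $(15\times15)$-grid has maximum degree~4 and tree-width~15, so
Lemma~\ref{l:grid} excludes it.

\begin{lemma}\label{l:upper}
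Every $d$-sweep graph $G$ with $d\geq1$ satisfies $\scol_r(G)\leq2dr+1$ and
$\wcol_r(G)\leq(4d)^r$.
\end{lemma}

\begin{proof}
Order the vertices by increasing depth. Let $P$ be a path of length at most
$\ell$ showing that $u\neq v$ is strongly reachable from $v$. The first vertex
of $P$ that is not a descendant of $v$ is a proper ancestor of $v$, so it is
$u$. By $(\ast)$, the closed interval spanned by the positions of the ends of
an edge of $P$ contains the positions of at most $d$ proper ancestors of $v$.
Hence $u$ is one of the $d\ell$ proper ancestors of $v$ that are nearest in
position to $v$ on its left, or one of the $d\ell$ nearest on its right. This
leaves at most $2d\ell$ choices for $u$, and proves the first bound.

Cut a path that shows weak $r$-reachability at each vertex that is smaller than
all previous ones. Each piece shows strong reachability. There are $2^r$
sequences of positive lengths with sum at most $r$, including the empty one.
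A piece of length $\ell$ with a given start has at most
$2d\ell\leq(2d)^\ell$ possible ends. The second bound follows.
\end{proof}

Both lower bounds use the following operation. Let $F$ be a $d$-sweep graph, and
give each vertex $a$ an integer \emph{multiplicity} $m(a)\geq1$. The vertices
of the \emph{replication} of $F$ are the pairs $(v,w)$, where $v\in V(F)$ and
$w$ assigns an index in $[m(a)]$ to each proper ancestor $a$ of $v$. We call
$(v,w)$ a \emph{copy} of $v$, and give it the position $\pi(v)$ and the number
$k(v)$. We make $(u,w')$ an ancestor of $(v,w)$ if $u$ is an ancestor of $v$
and $w'$ is a restriction of $w$. In other words, everything strictly below $a$
is repeated $m(a)$ times.

This defines a $d$-sweep graph. The ancestors of $(v,w)$ correspond bijectively
to those of $v$. So two copies are adjacent exactly when they are comparable
and their originals are adjacent in $F$. Choosing one index for every vertex of
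$F$ selects an induced subgraph isomorphic to $F$, which we call a
\emph{section}. Every vertex lies in a section.

\section{Segment graphs of large stack number}\label{sec:stack}

Throughout this section we fix $s\geq1$ and put $m=s+5$.

Let $G$ be a graph with a linear order of its vertices. Let $X_1,\dots,X_m$ be
disjoint copies in $G$ of a graph $X$, and let $U$ be a set of vertices outside
these copies. For a vertex $x$ or a vertex set $C$ of $X$, write $x_i$ and
$C_i$ for its image in $X_i$. The copies are \emph{homogeneous over $U$} if
\begin{itemize}
\item for all $x,y\in V(X)$, the truth of $x_i<y_j$ is the same for all pairs
$i<j$, and
\item for all $u\in U$ and $x\in V(X)$, the truth of $u<x_i$ is the same for
all $i$.
\end{itemize}
By Ramsey's theorem, every sequence of disjoint copies that is long enough in
terms of $m$, $|V(X)|$ and $|U|$ has such a subsequence of length $m$.

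In homogeneous copies, each sequence $x_1,\dots,x_m$ is increasing or
decreasing, and we call this the \emph{direction} of $x$. We say that $x$ and
$y$ are \emph{linked} if
\[
\{x_1,y_1\}<\dots<\{x_m,y_m\}\quad\text{or}\quad
\{x_m,y_m\}<\dots<\{x_1,y_1\}.
\]
Linked vertices have the same direction.

\begin{lemma}\label{l:hom}
Suppose that $X_1,\dots,X_m$ are homogeneous over $U$ and that $G$ has no $s+1$
pairwise crossing edges.
\begin{enumerate}[label=(\roman*)]
\item Being linked is an equivalence relation. Each class $C$ satisfies
$C_1<\dots<C_m$ or $C_m<\dots<C_1$.
\item Adjacent vertices of $X$ with the same direction are linked.
\item If $C$ is a class and $u\in U$, then $u$ precedes all of
$C_2\cup\dots\cup C_{m-1}$ or follows all of it.
\item If $C$ and $C'$ are distinct classes, then $C_3<C'_3$ or $C'_3<C_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the statements $x_1<y_2$ and $y_1<x_2$. If both hold, then by
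homogeneity $x_1<y_2<x_3$ and $y_1<x_2<y_3$. So $x$ and $y$ are increasing and
linked. If both fail, they are decreasing and linked. Hence, if $x$ and $y$ are
not linked, then after possibly exchanging their names,
\begin{equation}\label{eq:sep}
x_i<y_j\quad\text{for all }i\neq j. \tag{$\dagger$}
\end{equation}

For~(i), let $y$ be linked to $x$ and to $z$, and say that $y$ is increasing.
Then $x_1<y_2<z_3$ and $z_1<y_2<x_3$, so $x$ and $z$ are linked by the previous
paragraph. The rest of~(i) follows from the definition.

For~(ii), suppose that $x$ and $y$ are adjacent and satisfy~\eqref{eq:sep}, and
say that both are increasing. Then $x_2<\dots<x_m<y_1<y_2<\dots<y_m$. So the
$m-1$ edges $x_iy_i$ with $i\geq2$ pairwise cross, a contradiction.

For~(iii), take $x\in C$. The set $C_2\cup\dots\cup C_{m-1}$ lies between $x_1$
and $x_m$, and $u$ does not.

For~(iv), take $x\in C$ and $y\in C'$, and assume~\eqref{eq:sep}. The set $C_3$
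lies between $x_2$ and $x_4$, the set $C'_3$ lies between $y_1$ and $y_5$, and
$\{x_2,x_4\}<\{y_1,y_5\}$.
\end{proof}

We use the following standard form of the Hex lemma.

\begin{lemma}\label{l:hex}
Let $Z$ be a triangulated disc whose boundary is divided by four vertices into
a top, a right, a bottom and a left side, in this order. Colour its vertices
with two colours. Then one of the following holds.
\begin{itemize}
\item A monochromatic path joins the left side to the right side.
\item There are bichromatic edges $e_1,\dots,e_q$, with $e_1$ on the top side
and $e_q$ on the bottom side, such that any two consecutive ones are two sides
of a triangle of $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
In each face that has both colours, join the midpoints of its two bichromatic
edges. This gives disjoint simple curves, each of which is closed or has both
ends on the boundary. Each curve separates the disc into two parts. So the
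regions into which the curves cut the disc form a tree, whose edges are the
curves. The vertices in a region induce a connected monochromatic subgraph.

The regions that meet the left side form a subtree, and so do those that meet
the right side. If these subtrees intersect, we have the first outcome.
Otherwise some curve separates the left side from the right side. This curve
meets the top and the bottom, and the edges that it traverses give the second
outcome.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stack}]
Put $N=2s+2$ and $h=s+2$. We first define a $5$-sweep graph $F$, whose vertices
are identified with their positions. \emph{Row~$0$} consists of the integers in
$[0,N)$. For $j\in[h]$, \emph{row~$j$} consists of the odd multiples of
$2^{-j}$ in $[0,N)$. The tree is the path, rooted at $0$, that lists the rows
$0,1,\dots,h$ in turn, each from left to right. We set $k(v)=5$ for all $v$.

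Rows $0,\dots,j$ together consist of all multiples of $2^{-j}$ in $[0,N)$. So
the ancestors adjacent to a vertex $v$ of row $j$ are the non-negative numbers
among $v-2^{-j},v-2\cdot2^{-j},\dots,v-5\cdot 2^{-j}$.

For $j\in[h]$, put $n_j=(N-1)2^{j-1}$ and
\[
z^j_i=1+(2i-1)2^{-j}\qquad(0\leq i\leq n_j).
\]
These vertices are in row $j$. We have $z^j_{i+1}-z^j_i=2\cdot2^{-j}$ and
$z^{j+1}_{2i+e}-z^j_i=(2e+1)2^{-j-1}$ for $e\in\{0,1,2\}$. Hence, for
$1\leq j<h$ and $0\leq i<n_j$, the graph $F$ contains the triangles
\[
z^j_i\,z^{j+1}_{2i}\,z^{j+1}_{2i+1},\qquad
z^j_i\,z^{j+1}_{2i+1}\,z^{j+1}_{2i+2},\qquad
z^j_i\,z^j_{i+1}\,z^{j+1}_{2i+2}.
\]
They form a triangulated disc $Z$. Its top side is in row~1 and its bottom side
is in row~$h$. Its left side consists of the vertices $z^j_0$, whose positions
are less than~1. Its right side consists of the vertices $z^j_{n_j}$, whose
positions are greater than $N-1$. Each edge of $Z$ lies in a row or joins two
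consecutive rows.

Let $G$ be the replication of $F$ in which the last vertex of row $j-1$ has
multiplicity $m_j$, for $j\in[h]$, and all other multiplicities are~1. Thus the
copies of row $j$ are indexed by the words in $[m_1]\times\dots\times[m_j]$.
For a non-empty word $w$, the \emph{block} of $w$ is the subgraph induced by
the copies of rows whose word starts with $w$. We choose $m_2,\dots,m_h$ large
in terms of $s$, and then $m_1$ large in terms of $s,m_2,\dots,m_h$, so that
the applications of Ramsey's theorem below are possible.

Suppose that $G$ has an order $<$ with no $s+1$ pairwise crossing edges. From
now on, $<$ refers to this order and not to positions.

Among the blocks of words of length~1, keep $m$ that are homogeneous over
row~0, and renumber them $X_1,\dots,X_m$. They are copies of a graph $X$. Colour
each vertex $x$ of $X$, and its image $x_3$ in $X_3$, by the direction of $x$.
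By Lemma~\ref{l:hom}(i) and~(ii), every connected monochromatic subgraph of $X$
lies in one class.

We now thin out $X_3$. For $j=h-1,\dots,1$ in turn, consider each word $w$ of
length $j$ that starts with~3. The blocks of the words $wi$, $i\in[m_{j+1}]$,
have already been thinned and renumbered, so they are copies of one graph whose
size depends only on $s$. Keep $m$ of them that are coloured identically and
are homogeneous over the copy of row $j$ with word $w$, and renumber them from
$1$ to $m$. By induction, the colour of a surviving vertex of the block of $w$
depends only on its original in $F$. At the end, this gives a colouring of $Z$
with two colours. In the rest of the proof, copies and sections are always
surviving ones whose words start with~3.

\step{1}{No monochromatic path of $Z$ joins its left and right sides.}
Suppose that $P$ is such a path. Each of the $2s+1$ vertices $1,\dots,N-1$ of
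row~0 has its position between the positions of the ends of some edge of $P$.
By $(\ast)$, each of them has a neighbour on $P$. The copy of $P$ in a section
is a connected monochromatic subgraph of $X_3$. So there is a class $C$ of $X$
such that each of these $2s+1$ vertices has a neighbour in each of
$C_1,\dots,C_m$.

By Lemma~\ref{l:hom}(iii), some $s+1$ of them, say $u_1<\dots<u_{s+1}$, lie on
the same side of $C_2\cup\dots\cup C_{m-1}$. List $C_2,\dots,C_{m-1}$ in
increasing order, and take an edge from $u_i$ to the $i$th set of the list.
These $s+1$ edges pairwise cross, a contradiction. This proves~(1).

\medskip
Lemma~\ref{l:hex} now gives bichromatic edges $e_1,\dots,e_q$ of $Z$. Write
$e_\ell=a_\ell b_\ell$, where all the $a_\ell$ have one colour and all the
$b_\ell$ have the other. For each $\ell<q$, either $a_\ell=a_{\ell+1}$ and
$b_\ell b_{\ell+1}$ is an edge, or $b_\ell=b_{\ell+1}$ and $a_\ell a_{\ell+1}$
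is an edge. Let $A$ be the set of all copies of $a_1,\dots,a_q$, and let $B$ be
the set of all copies of $b_1,\dots,b_q$.

\step{2}{Either $A<B$ or $B<A$.}
In each section, the copies of $a_1,\dots,a_q$ form a connected set. Since
$a_1$ is in row~1, all these sets contain the same copy of $a_1$. So $A$ is
connected and monochromatic, and likewise $B$. Their colours differ, so they
lie in the third images of two distinct classes of $X$. Now
Lemma~\ref{l:hom}(iv) applies. This proves~(2).

\medskip
By~(2), two disjoint edges $ab$ and $a'b'$ with $a,a'\in A$ and $b,b'\in B$
cross exactly when the statements $a<a'$ and $b<b'$ are both true or both
false.

For $j\in[h-1]$, let $\ell(j)$ be the last index such that $e_{\ell(j)}$ has an
end in one of the rows $1,\dots,j$. Then $\ell(j)<q$. The edges $e_{\ell(j)}$
and $e_{\ell(j)+1}$ lie in a triangle of $Z$. So $e_{\ell(j)}$ joins row $j$ to
row $j+1$, and both ends of $e_{\ell(j)+1}$ are in row $j+1$. In particular,
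$\ell(1)<\dots<\ell(h-1)$. Let $w_j$ be the word $32\cdots2$ of length $j$.

\step{3}{For each $j\in[h-1]$, there is a copy $f_j$ of $e_{\ell(j)}$ in the
block of $w_j$ that crosses every copy of an edge $e_\ell$ with $\ell>\ell(j)$
in the block of $w_j2$.}
The blocks of $w_j1,\dots,w_jm$ are copies $Y_1,\dots,Y_m$ of a graph $Y$, and
they are homogeneous over the copy of row $j$ with word $w_j$. In this step,
directions and links refer to this family. Let $A'$ and $B'$ be the sets of
vertices of $Y$ that are copies of some $a_\ell$, and of some $b_\ell$
respectively, with $\ell>\ell(j)$.

We first show that $A'$ lies in one class. Fix a section through one of these
blocks, and view its part in the block as a subgraph of $Y$. For
$\ell>\ell(j)$, the copies of $a_\ell$ and $b_\ell$ in it are adjacent, and
by~(2) they are not linked. By Lemma~\ref{l:hom}(ii), their directions are
opposite. If $\ell(j)<\ell<q$ and $a_\ell\neq a_{\ell+1}$, then
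$b_\ell=b_{\ell+1}$. So the copies of $a_\ell$ and $a_{\ell+1}$ have the same
direction. They are adjacent, and hence linked. It follows that every vertex of
$A'$ is linked to the copy of $a_{\ell(j)+1}$, which is unique in $Y$ because
it is in row $j+1$. By symmetry, $B'$ also lies in one class.

By symmetry again, we may assume that $a_{\ell(j)}$ is in row $j$, so that
$b_{\ell(j)}=b_{\ell(j)+1}$. Let $u$ be the copy of $a_{\ell(j)}$ with word
$w_j$, and let $v\in B'$ be the copy of $b_{\ell(j)}$ in $Y$. Both $uv_1$ and
$uv_3$ are edges. By Lemma~\ref{l:hom}(i), the set $B'_2$ lies between $v_1$
and $v_3$. By Lemma~\ref{l:hom}(iii), $u$ precedes all of $A'_2$ or follows all
of it. In the first case, let $f_j$ join $u$ to the smaller of $v_1$ and $v_3$.
In the second case, let it join $u$ to the greater. Then $f_j$ crosses every
edge between $A'_2$ and $B'_2$. This proves~(3).

\medskip
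If $j<j'$, then $f_{j'}$ lies in the block of $w_j2$ and $\ell(j')>\ell(j)$.
So the $h-1=s+1$ edges $f_1,\dots,f_{h-1}$ pairwise cross, a contradiction.
\end{proof}

\section{Segment graphs with exponential colouring numbers}\label{sec:col}

The next lemma reduces the problem to the order given by the tree.

\begin{lemma}\label{l:replicate}
Let $F$ be a $d$-sweep graph, let $v\in V(F)$, and let $A$ be a set of
ancestors of $v$. Suppose that each $a\in A$ is joined to $v$ by a path $P_a$
of length at most $r$ all of whose vertices are descendants of $a$. Then some
replication $G$ of $F$, with multiplicity~$1$ outside $A$, satisfies
$\wcol_r(G)\geq|A|$ and $\chi_{2r}(G)\geq|A|$.
\end{lemma}

\begin{proof}
Let $n=|V(F)|$ and give each vertex of $A$ multiplicity $n^n+1$. The proper
descendants of a copy of $a\in A$ are divided into $n^n+1$ \emph{parts},
according to the index that they assign to $a$. Note that the vertices of $A$
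are pairwise comparable.

Suppose that, in some order of $G$, fewer than $|A|$ vertices are weakly
$r$-reachable from each vertex. We choose a section by going through $A$ in
order of increasing depth. When we reach $a$, its copy $a^*$ is already
determined. Choose a part below $a^*$ that contains no vertex weakly
$r$-reachable from $a^*$. In the resulting section, the smallest vertex of the
copy of $P_a$ is weakly $r$-reachable from $a^*$. All vertices of this path
other than $a^*$ lie in the chosen part, so the smallest one is $a^*$. Hence
all $|A|$ vertices $a^*$ are weakly $r$-reachable from the copy of $v$, a
contradiction.

Now colour $G$ with fewer than $|A|$ colours. Go through $A$ in order of
decreasing depth. We keep only two parts below each copy of $a$, so that among
the surviving proper descendants of this copy, the colour of a vertex depends
only on its original. This is possible: by induction each single part has this
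property, so its colouring is described by one of at most $n^n$ functions, and
two parts are described by the same function. After renumbering, we obtain an
induced subgraph $G'$ that is the replication of $F$ with multiplicity~2 on
$A$, and in which all copies of a vertex have the same colour.

Two distinct vertices $a,a'\in A$ get the same colour, say with $a$ an ancestor
of $a'$. The set $S=V(P_a)\cup V(P_{a'})$ is connected and consists of
descendants of $a$. It has at most $2r+1$ vertices, and so at most $2r$
colours. Fix a copy $a^*$ of $a$ in $G'$, and let $S^*$ be the set of its
descendants in $G'$ that are copies of vertices of $S$. This set is connected,
since it is a union of copies of $S$ through $a^*$. Each vertex of $S\sm\{a\}$
has at least two copies in $S^*$, and the colour of $a^*$ also appears on the
copies of $a'$. So no colour appears exactly once in $S^*$, and the colouring
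is not $2r$-centered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:col}]
Let $D$ be the set of the $2^{r+1}-1$ binary words of length at most $r$.
Write $\prec$ for the lexicographic order, in which a word precedes its proper
extensions. Let $T$ be the rooted path on $D$ in which $y$ is a proper ancestor
of $x$ when $x\prec y$. The deepest vertex is the empty word $\varepsilon$.

To define the positions, we list $D$ from right to left. The list starts with
$\varepsilon$. Then, for each word $x$ of length less than $r$, taken in
lexicographic order, we append $x1$ and then $x0$.

\step{1}{If $x$ has length less than $r$, then its two ancestors nearest in
position on its left are $x1$ and $x0$, in this order.}
The words $x1$ and $x0$ are ancestors of $x$, and they are listed consecutively
after $x$. Let $y$ be listed strictly between $x$ and $x1$. We must show that
$y\prec x$. Such a word exists only if $x\neq\varepsilon$. Let $x^-$ and $y^-$
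be obtained from $x$ and $y$ by deleting the last letter. If $y^-=x^-$, then
$x=x^-1$ and $y=x^-0$, so $y\prec x$. Otherwise $x^-\prec y^-\prec x$. This
forces $x=x^-1$ and makes $x^-0$ a prefix of $y^-$. Then $x^-0$ is a prefix of
$y$, so again $y\prec x$. This proves~(1).

\medskip
For~(i), set $k(x)=2$ for words of length less than $r$, and $k(x)=0$ for the
others. By~(1), the resulting $2$-sweep graph is the complete binary tree on
$D$. Its path from $\varepsilon$ to a word $a$ has length at most $r$ and
consists of prefixes of $a$, which are descendants of $a$ in $T$. So
Lemma~\ref{l:replicate} applies with $v=\varepsilon$ and $A=D$.

For~(ii), set $k(x)=0$ for all $x\in D$. For each word $x$ of length less than
$r$, add to $T$ a branch $q_1,\dots,q_{2g+1}$ of new vertices, where $q_1$ is a
child of $x$ and $q_{i+1}$ is a child of $q_i$. Choose their positions so that
\[
\pi(x0)<\pi(q_1)<\dots<\pi(q_g)<\pi(x1)<\pi(q_{g+1})<\dots<\pi(q_{2g})
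<\pi(x),
\]
and put $q_{2g+1}$ immediately to the right of $x$. Set
$k(q_{g+1})=k(q_{2g+1})=2$, and $k(q_i)=1$ for all other $i$. By~(1), the new
vertices induce the path $q_1\dots q_{2g+1}$, and the only other edges incident
to them join $q_1$ to $x0$, $q_{g+1}$ to $x1$, and $q_{2g+1}$ to $x$.

Thus $x$ is joined to each of $x0$ and $x1$ by a path of length at most $2g+2$
whose internal vertices are descendants of $x$. Concatenating these paths, we
may apply Lemma~\ref{l:replicate} with $v=\varepsilon$, $A=D$, and $(2g+2)r$ in
place of $r$.

In the resulting graph, the copies of vertices of $D$ form a stable set. The
new vertices have multiplicity~1, so deleting this stable set leaves disjoint
copies of the paths $q_1\dots q_{2g+1}$, each attached by its three edges. Every
cycle therefore contains a subpath of one of them between two attachment
points. Such a subpath has at least $g$ edges, so the girth is greater
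than~$g$.
\end{proof}

\section{Possible positive results for sparse graphs excluding an induced
minor}\label{sec:open}

Our examples leave three related problems unsettled. We do not know whether
weakly sparse classes excluding an induced minor have bounded queue number,
bounded nonrepetitive chromatic number, or bounded twin-width. Sweep graphs
cannot refute the last statement: by Lemma~\ref{l:segments} and~\cite{tww8},
$d$-sweep graphs have bounded twin-width for every fixed $d$. They may be a
useful test case for the first two.

The proof of Theorem~\ref{th:stack} uses triangles, both in Lemma~\ref{l:hex}
and in step~(3). So we have no counterpart of Theorem~\ref{th:col}(ii) for the
stack number.

\begin{question}
Do string graphs of sufficiently large girth have bounded stack number?
\end{question}

Finally, Theorem~\ref{th:class} shows that our examples exclude every graph $H$
with $\tw(H)>3\Delta(H)+2$ as an induced minor. Complete bipartite graphs do
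not satisfy this inequality, so our results do not cover the following case.

\begin{question}
Do Questions~\ref{q:stack} and~\ref{q:col} have positive answers when the
excluded induced minor is $K_{t,t}$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bla}
R.~Blankenship.
\newblock {\em Book embeddings of graphs}.
\newblock PhD thesis, Louisiana State University, 2003.

\bibitem{tww8}
\'E.~Bonnet, D.~Chakraborty, E.~J. Kim, N.~K\"ohler, R.~Lopes, and
S.~Thomass\'e.
\newblock Twin-width VIII: delineation and win-wins.
\newblock In {\em Proc. IPEC}, 2022.

\bibitem{CG}
J.~Chalopin and D.~Gon\c{c}alves.
\newblock Every planar graph is the intersection graph of segments in the plane.
\newblock In {\em Proc. STOC}, 2009.

\bibitem{DRSW}
J.~Davies, P.~Rz\k{a}\.{z}ewski, J.~Spalding-Jamieson, and B.~Walczak.
\newblock Revisiting separators in string graphs, region intersection graphs,
and induced-minor-free graphs.
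\newblock arXiv:2610.23792, 2026.

\bibitem{DJPPP}
L.~Dubois, G.~Joret, G.~Perarnau, M.~Pilipczuk, and F.~Pitois.
\newblock Two lower bounds for $p$-centered colorings.
\newblock {\em Discrete Math. Theor. Comput. Sci.}, 22, 2020.

\bibitem{DEHMW}
V.~Dujmovi\'c, D.~Eppstein, R.~Hickingbotham, P.~Morin, and D.~R. Wood.
\newblock Stack-number is not bounded by queue-number.
\newblock {\em Combinatorica}, 42, 2022.

\bibitem{DN}
Z.~Dvo\v{r}\'ak and S.~Norin.
\newblock Strongly sublinear separators and polynomial expansion.
\newblock {\em SIAM J. Discrete Math.}, 30, 2016.

\bibitem{DPUY}
Z.~Dvo\v{r}\'ak, J.~Pek\'arek, T.~Ueckerdt, and Y.~Yuditsky.
\newblock Weak coloring numbers of intersection graphs.
\newblock In {\em Proc. SoCG}, 2022.

\bibitem{EHMNSW}
D.~Eppstein, R.~Hickingbotham, L.~Merker, S.~Norin, M.~T. Seweryn, and
D.~R. Wood.
\newblock Three-dimensional graph products with unbounded stack-number.
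\newblock {\em Discrete Comput. Geom.}, 71, 2024.

\bibitem{GKRSS}
M.~Grohe, S.~Kreutzer, R.~Rabinovich, S.~Siebertz, and K.~Stavropoulos.
\newblock Coloring and covering nowhere dense graphs.
\newblock {\em SIAM J. Discrete Math.}, 32, 2018.

\bibitem{HOQRS}
J.~van~den Heuvel, P.~Ossona~de Mendez, D.~Quiroz, R.~Rabinovich, and
S.~Siebertz.
\newblock On the generalised colouring numbers of graphs that exclude a fixed
minor.
\newblock {\em European J. Combin.}, 66, 2017.

\bibitem{KW}
T.~Krawczyk and B.~Walczak.
\newblock On-line approach to off-line coloring problems on graphs with
geometric representations.
\newblock {\em Combinatorica}, 37, 2017.

\bibitem{KO}
D.~K\"uhn and D.~Osthus.
\newblock Induced subdivisions in $K_{s,s}$-free graphs of large average degree.
\newblock {\em Combinatorica}, 24, 2004.

\bibitem{Leung}
Y.~H.~A. Leung.
\newblock Graphs with queue number three and unbounded stack number.
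\newblock arXiv preprint, 2023.

\bibitem{Paw}
A.~Pawlik, J.~Kozik, T.~Krawczyk, M.~Laso\'n, P.~Micek, W.~T. Trotter, and
B.~Walczak.
\newblock Triangle-free intersection graphs of line segments with large
chromatic number.
\newblock {\em J. Combin. Theory Ser. B}, 105, 2014.

\bibitem{PS}
M.~Pilipczuk and S.~Siebertz.
\newblock Polynomial bounds for centered colorings on proper minor-closed graph
classes.
\newblock {\em J. Combin. Theory Ser. B}, 151, 2021.

\bibitem{ST}
P.~D. Seymour and R.~Thomas.
\newblock Graph searching and a min-max theorem for tree-width.
\newblock {\em J. Combin. Theory Ser. B}, 58, 1993.

\bibitem{Yan}
M.~Yannakakis.
\newblock Embedding planar graphs in four pages.
\newblock {\em J. Comput. System Sci.}, 38, 1989.

\end{thebibliography}

\end{document}
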